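# The full spectrum of the intertwining operator for degenerate affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be the module over the degenerate affine Hecke algebra $H_{l+m}$ induced from two evaluation modules, labelled by partitions $\lambda,\mu$ and complex numbers $z,w$. The Yang $R$-matrix defines an operator $J$ on $W$ which commutes with $S_{l+m}$. Nazarov found its eigenvalues on two families of components of multiplicity one. We determine $J$ up to similarity on every isotypic component, whatever its multiplicity. The eigenvalues are the values of one Plücker coordinate on an intersection of three Schubert varieties. We prove that all eigenvalues of $J$ are rational in $z-w$ if and only if $\lambda$ or $\mu$ is a rectangle, and that in general they cannot be expressed by radicals.

---

The degenerate affine Hecke algebra $H_l$ of Drinfeld [D] is generated by $\mathbb CS_l$ and the polynomial ring $\mathbb C[x_1,\dots,x_l]$. The transposition $\sigma_{p,p+1}$ commutes with $x_q$ for $q\ne p,p+1$, and
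$$\sigma_{p,p+1}\,x_p=x_{p+1}\,\sigma_{p,p+1}-1 .$$
Put $\xi_p=\sigma_{1p}+\dots+\sigma_{p-1,p}$. For a partition $\lambda$ of $l$ and $z\in\mathbb C$, the evaluation module $V_\lambda(z)$ is the irreducible $S_l$-module $V_\lambda$ with $x_p$ acting as $z+\xi_p$.

Take also a partition $\mu$ of $m$ and $w\in\mathbb C$. Write $N=l+m$ and $u=z-w$. As in [N2] we assume that $u\notin\mathbb Z$. Let $W$ and $W'$ be the $H_N$-modules induced from $V_\lambda(z)\otimes V_\mu(w)$ and from $V_\mu(w)\otimes V_\lambda(z)$. They are naturally identified as $S_N$-modules, so the intertwining operator $W\to W'$ becomes an operator $J$ on $W$. It amounts to a family of operators $J_\nu$ on the multiplicity spaces $W_\nu$, where $\nu$ runs through the partitions of $N$. The dimension of $W_\nu$ is a Littlewood–Richardson coefficient.

Theorems 1 and 2 of [N2] give $J_\nu$ as a product over the boxes of $\lambda$ in two cases: when $\nu$ is obtained by adding the rows of $\lambda$ to distinct rows of $\mu$, and when it is obtained in the same way with columns. In both cases $\dim W_\nu=1$. The $q$-analogues are in [N3]. For $\nu$ with at most three rows, Alishauskas and Kulish [AK] reduced the spectral problem to that for a classifying operator.

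Here we treat every $\nu$ containing $\lambda$ and $\mu$; for the other $\nu$ we have $W_\nu=0$. Choose $n$ not less than the number of rows of $\nu$. Let $\mathcal X$ be the set of subspaces $X\subset\mathbb C[y]$ which have a basis of monic polynomials $f_1,\dots,f_n$ with $\deg f_i=\nu_i+n-i$. It is an affine space of dimension $N$. For a partition $\kappa$ with at most $n$ rows and $t\in\mathbb C$ define a function on $\mathcal X$ by
$$D_\kappa(t)=\Delta_\nu^{-1}\det\bigl[f_i(t+\kappa_j-j)\bigr]_{i,j=1}^n,\qquad \Delta_\nu=\prod_{1\le i<j\le n}(\nu_i-\nu_j-i+j).$$
Let $\mathcal Y_\lambda(z)\subset\mathcal X$ be the subscheme given by the equations $D_\kappa(z)=0$ for all $\kappa\not\supset\lambda$. A space $X$ belongs to it when, for every $i$, it contains $i$ independent polynomials vanishing at $z-n,z-n+1,\dots,z+\lambda_i-i-1$. Put
$$\mathcal Z=\mathcal Y_\lambda(z)\cap\mathcal Y_\mu(w),\qquad r=\frac{(-1)^l\,D_\mu(w)}{h_\mu\prod_{(i,j)\in\lambda}(u-i+j)},\tag{1}$$
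where $h_\mu$ is the product of the hook-lengths of $\mu$. Our Theorem 1 says that *$J_\nu$ is similar to multiplication by $r$ in the coordinate ring of the finite scheme $\mathcal Z$.*

We then find how far product formulas like those of [N2] can reach. Theorem 2 answers this for the $R$-matrix of each $\mathfrak{gl}_n$, and has the following

**Corollary:** *all eigenvalues of $J$ are rational functions of $u$ if and only if $\lambda$ or $\mu$ is a rectangle. If $\lambda$ is the rectangle with $a$ rows and $b$ columns, then every $J_\nu$ is the scalar*
$$\prod_{(i,j)\in\nu/\lambda}(u+b-a+i-j)\Big/\prod_{(i,j)\in\mu}(u+b-a+i-j).$$

This is proved in §7. There we also show that an irrational eigenvalue occurs for a generic triple $(\lambda,\mu,\nu)$, and for every three-row $\nu$ of multiplicity greater than one. In §8 we use (1) to realize every symmetric group as the Galois group of the characteristic polynomial of some $J_\nu$. So there is no general formula in radicals.

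The formula (1) belongs to the theory of the Bethe ansatz. Bethe vectors are known to be eigenvectors of products of $R$-matrices [TV], but that does not show that they give the whole spectrum. Mukhin and Varchenko [MV] related solutions of the Bethe equations to intersections such as $\mathcal Z$. Mukhin, Tarasov and Varchenko identified Bethe algebras with coordinate rings, for the Gaudin model in [MTV1] and for products of vector representations of the Yangian in [MTV2]. Our §§2–5 develop their method. That transfer matrices are Plücker coordinates was pointed out in [AKLTZ]; see also [KP].

**§1.** We first recall the construction of $J$ from [N2, §2]. Fix standard tableaux $\Lambda,\mathrm M$ of shapes $\lambda,\mu$. Let $c_p$ and $d_q$ be the contents of the boxes occupied by $p$ in $\Lambda$ and by $q$ in $\mathrm M$. Let $E_\Lambda\in\mathbb CS_l$ be the primitive idempotent projecting orthogonally onto the Young vector $v_\Lambda\in V_\lambda$. Then $E_\Lambda\xi_p=\xi_pE_\Lambda=c_pE_\Lambda$. Let $E_{\mathrm M}$ be the similar idempotent for the group $S_m$ permuting $l+1,\dots,N$. Put $E=E_\Lambda E_{\mathrm M}$.

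We have $W=\mathbb CS_NE$ with $x_p\cdot E=(z+c_p)E$ and $x_{l+q}\cdot E=(w+d_q)E$. Let $\tau\in S_N$ send $q\mapsto l+q$ for $q\le m$ and $m+p\mapsto p$ for $p\le l$. Then $W'=W\tau$, and its generator $\tau^{-1}E\tau$ satisfies the same equations with the two evaluation modules exchanged. Put
$$R=\prod_{p=1,\dots,l}^{\longrightarrow}\ \prod_{q=1,\dots,m}^{\longleftarrow}\Bigl(1-\frac{\sigma_{p,l+q}}{u+c_p-d_q}\Bigr).$$
Right multiplication by $R\tau$ is an $H_N$-homomorphism $W\to W'$, and $J$ is right multiplication by $R$. The composition with the similar homomorphism $W'\to W$ is a non-zero scalar, rational in $u$.

If $R'$ is the product $R$ read backwards, then $ER=R'E$. Hence $ER=ERE$. For real $u$ this element is fixed by the anti-involution $*:\sigma\mapsto\sigma^{-1}$. We put $W_\nu=EV_\nu$ and define $J_\nu$ as the action of $ER$ on this space. Then $W=\bigoplus_\nu V_\nu\otimes W_\nu^*$, and $J$ acts by the transposes of the $J_\nu$.

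For any index $k>l$ there is the identity [N1, Proposition 2.12]
$$E_\Lambda\prod_{p=1,\dots,l}^{\longleftarrow}\Bigl(1+\frac{\sigma_{pk}}{t+c_p}\Bigr)=E_\Lambda\Bigl(1+\frac{\sigma_{1k}+\dots+\sigma_{lk}}t\Bigr).\tag2$$
Applied to $\mathrm M$ in place of $\Lambda$, it gives
$$\prod_{p=1}^l(u+c_p)\cdot ER=E\prod_{p=1,\dots,l}^{\longrightarrow}(u+c_p-\omega_p),\qquad\omega_p=\sigma_{p,l+1}+\dots+\sigma_{pN}.\tag3$$
On $W_\nu$ the operator (3) is a monic polynomial in $u$, invertible for $u\notin\mathbb Z$. So any rational eigenvalue of $J_\nu$ equals $\prod_p(u+k_p)/(u+c_p)$ for some integers $k_p$. Rationality is therefore the same as having a product formula of the type found in [N2].

**§2.** Let $U_\kappa$ be the irreducible $\mathfrak{gl}_n$-module of highest weight $\kappa$. On $U_\kappa\otimes(\mathbb C^n)^{\otimes N}$ put $\Omega_p=\sum_{a,b}e_{ab}\otimes e_{ba}^{(p)}$. Define the transfer matrix
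$$T_\kappa(t)=\operatorname{tr}_{U_\kappa}(t-x_1+\Omega_1)\cdots(t-x_N+\Omega_N).$$
Its coefficients commute with $GL_n$, so by Schur–Weyl duality they act on $V_\nu$. We regard $T_\kappa(t)$ as an operator on the $H_N$-module
$$\mathcal P=H_N\otimes_{\mathbb CS_N}V_\nu=\mathbb C[x_1,\dots,x_N]\otimes V_\nu .$$
The next formula is due to Cherednik, Bazhanov and Reshetikhin. A direct proof is in [KV], and [AKLTZ, §1] states it in our normalization. We put $T_{(s)}(t)=0$ for $s<0$.

**Proposition 1 ([C], [BR]):** *all the operators $T_\kappa(t)$ commute, and*
$$\frac{T_\kappa(t)}{T_\varnothing(t)}=\det\Bigl[\frac{T_{(\kappa_i-i+j)}(t-j+1)}{T_\varnothing(t-j+1)}\Bigr]_{i,j=1}^n .$$

Let $\mathcal O=\mathbb C[\mathcal X]$. The following is a version of results of [AKLTZ] and [MTV2].

**Proposition 2:** *there is an action of $\mathcal O$ on $\mathcal P$, commuting with $H_N$, in which $D_\kappa(t)$ acts as $T_\kappa(t)$.*

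*Proof.* The element $\sigma_{p,p+1}\in H_N$ acts on $\mathcal P$ as
$$\Bigl(\sigma+\frac1{x_p-x_{p+1}}\Bigr)K-\frac1{x_p-x_{p+1}},\tag4$$
where $\sigma$ is the same transposition acting on $V_\nu$, and $K$ exchanges the variables $x_p,x_{p+1}$. The relation $[\Omega_p,\Omega_{p+1}]=(\Omega_{p+1}-\Omega_p)\sigma$ shows that (4) commutes with $(t-x_p+\Omega_p)(t-x_{p+1}+\Omega_{p+1})$. Hence $T_\kappa(t)$ commutes with $H_N$.

Adding $t$ to every $\Omega_p$ amounts to adding $(t,\dots,t)$ to the highest weight. Put $y_j=t+\kappa_j-j$. An element of $U(\mathfrak{gl}_n)$ has the same trace as its average over the unitary group, which is central. By the Weyl dimension formula and the Harish-Chandra isomorphism, $T_\kappa(t)=T(y_1,\dots,y_n)$ for one skew-symmetric polynomial $T$ with operator coefficients. These coefficients commute by Proposition 1.

The symbol of $\Omega_1\cdots\Omega_N$ is the function $g\mapsto g^{\otimes N}$. Its average over the unitary conjugates of $\operatorname{diag}(y_1,\dots,y_n)$ acts on $V_\nu\otimes U_\nu$ as $s_\nu(y)/\dim U_\nu$, where $s_\nu$ is the Schur polynomial. Therefore
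$$\Delta_\nu T(y_1,\dots,y_n)=\det\bigl[y_j^{\nu_i+n-i}\bigr]+\text{terms of smaller total degree in }y.\tag5$$

Put $g_j(y)=T(y,-1-j,\dots,1-n-j)/T_\varnothing(1-j)$. At $t=0$ the entries of the determinant in Proposition 1 are $g_j(\kappa_i-i)$. This includes the zero entries, by skew-symmetry. So $T(y_1,\dots,y_n)=T_\varnothing(0)\det[g_j(y_i)]$ on a Zariski dense set, and hence identically.

Thus the coefficients of (5) satisfy the Plücker relations. One of them is $1$, so they define a point of a standard affine chart of the Grassmannian, over a commutative algebra of operators. In other words, (5) equals $\det[f_i(y_j)]$ with
$$f_i=y^{\nu_i+n-i}+\sum_kf_{ik}\,y^k,$$
where $k$ avoids all the exponents $\nu_j+n-j$. Here $f_{ik}$ is the Plücker coefficient in which the $i$-th exponent is replaced by $k$. By (5) it vanishes for $k>\nu_i+n-i$. The remaining $f_{ik}$ correspond to free generators of $\mathcal O$, and this defines the action. $\square$

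**§3.** Regard the duals of the two evaluation modules as right modules, and introduce the functors
$$\Phi=V_\lambda(z)^*\otimes_{H_l}-\ ,\qquad\Psi=V_\mu(w)^*\otimes_{H_m}-\ .$$
As an $H_l\otimes H_m$-module, $\mathcal P$ is induced from the $S_l\times S_m$-module $V_\nu$. Hence $\Phi\mathcal P=\mathbb C[x_{l+1},\dots,x_N]\otimes E_\Lambda V_\nu$. The surjection $\mathcal P\to\Phi\mathcal P$ given by tensoring with $v_\Lambda^*$ sets $x_p=z+c_p$ for $p\le l$ and then applies $E_\Lambda$. There is a similar description of $\Psi\mathcal P$, and $\Phi\Psi\mathcal P=W_\nu$. By Proposition 2 these three spaces are $\mathcal O$-modules.

**Proposition 3:** *the ideal of $\mathcal Y_\lambda(z)$ annihilates $\Phi\mathcal P$, and that of $\mathcal Y_\mu(w)$ annihilates $\Psi\mathcal P$. The function $r$ acts on $W_\nu$ as $J_\nu$.*

*Proof.* We use the computation behind the higher Capelli identities [N1, O]. Realize $U_\kappa$ as the image of a Young idempotent in $(\mathbb C^n)^{\otimes|\kappa|}$. Let $a$ label these auxiliary factors, so that $\Omega_p=\sum_a\sigma_{ap}$. Put $\Pi_p=\sum\sigma_{a_11}\cdots\sigma_{a_pp}$, summing over distinct $a_1,\dots,a_p$. Since $\sigma_{aq}\sigma_{ap}=\sigma_{qp}\sigma_{aq}$, we have $\Pi_{p-1}\Omega_p=\Pi_p+\xi_p\Pi_{p-1}$. By induction,
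$$E_\Lambda(\Omega_1-c_1)\cdots(\Omega_l-c_l)=E_\Lambda\Pi_l.\tag6$$
Moving $E_\Lambda$ to the right through a summand of $\Pi_l$ turns it into the same idempotent acting on $l$ auxiliary factors. By the branching rule it then kills $U_\kappa$ unless $\kappa\supset\lambda$. This proves the first claim. The second follows in the same way, as $E_{\mathrm M}$ commutes with $\Omega_1,\dots,\Omega_l$.

Now let $\kappa=\mu$, realized by the idempotent of $\mathrm M$, and take the counterpart of (6) for $\mathrm M$. Let $\theta$ exchange the $m$ auxiliary factors with the last $m$ factors. The counterpart of $\Pi_l$ is $\sum_{\pi\in S_m}(\pi\otimes\pi^{-1})\theta$, and it commutes with $S_m\times S_m$. So on $U_\mu\otimes U_\mu$ it acts as
$$\sum_\pi|\langle v_{\mathrm M},\pi v_{\mathrm M}\rangle|^2\,\theta=\frac{m!}{\dim V_\mu}\,\theta=h_\mu\theta .$$
Therefore $D_\mu(w)$ acts on $W_\nu$ as
$$h_\mu E\operatorname{tr}_{U_\mu}\bigl((\Omega_1-u-c_1)\cdots(\Omega_l-u-c_l)\,\theta\bigr).$$
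The partial trace with $\theta$ replaces each $\Omega_p$ by $\omega_p$. It remains to compare (1) with (3). $\square$

**§4.** Next we describe $\mathcal Y_\lambda(z)$. In this section $\lambda\subset\nu$ may be empty. Let $f^{\nu/\lambda}$ be the number of standard tableaux of shape $\nu/\lambda$.

We use these standard facts on Grassmannians [B, F]. The ideal of a Schubert variety is generated by the Plücker coordinates vanishing on it. Opposite Schubert cells meet transversally. The opposite Schubert varieties of codimension type $\lambda$ and of dimension type $\nu$ meet in a reduced irreducible variety, of dimension $|\nu/\lambda|$ and degree $f^{\nu/\lambda}$.

**Proposition 4:** *the scheme $\mathcal Y_\lambda(z)$ is reduced and irreducible. On it*
$$D_\varnothing(t)=(t-z-c_1)\cdots(t-z-c_l)\,g(t)$$
*with $g$ monic of degree $N-l$. The map $\mathcal Y_\lambda(z)\to\mathbb C^{N-l}$, $X\mapsto g$, is finite and surjective of degree $f^{\nu/\lambda}$. If $g$ has no roots in $z+\mathbb Z$, then $\mathcal Y_\lambda(z)$ is smooth at $X$.*

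*Proof.* Work in the space of polynomials of degree less than $\nu_1+n$, with the basis
$$\phi_k(y)=(y-z+n)(y-z+n-1)\cdots(y-z+n-k+1).$$
The flag defined by degree and the flag defined by vanishing at $z-n,z-n+1,\dots$ are opposite coordinate flags for this basis. The set $\mathcal X$ is a Schubert cell for the first flag. The $D_\kappa(z)$ with $\kappa_1\le\nu_1$ are Plücker coordinates adapted to the second. Every $D_\kappa(z)$ with $\kappa\not\supset\lambda$ vanishes on the Schubert variety of type $\lambda$ for the second flag. Indeed, if $\kappa_i<\lambda_i$, the last $n-i+1$ evaluations kill a subspace of $X$ of dimension $i$. So $\mathcal Y_\lambda(z)$ is the open part, cut out by $\mathcal X$, of an intersection $\overline{\mathcal Y}$ of opposite Schubert varieties.

With $s=t-z+n$ we have
$$\phi_k(t-j)=\frac{\Gamma(s-j+1)}{\Gamma(s-k)}\,(s-k-1)\cdots(s-k-j+1).$$
The Vandermonde formula then gives
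$$\det\bigl[\phi_{\kappa_i+n-i}(t-j)\bigr]=\Delta_\kappa\prod_{(i,j)\in\kappa}(t-z+i-j).\tag7$$
For a basis $f_1,\dots,f_n$ of $X\in\overline{\mathcal Y}$, the determinant $\det[f_i(t-j)]$ is a combination of the polynomials (7) with $\lambda\subset\kappa\subset\nu$. The coefficients are the Plücker coordinates of $X$ in the basis $\phi_k$. This proves the divisibility.

On the cell of type $\kappa$ for the first flag this determinant has degree exactly $|\kappa|$. So its quotient by $\prod_p(t-z-c_p)$ defines a linear projection $\overline{\mathcal Y}\to\mathbb P^{N-l}$ without base points. Such a map is finite and surjective of degree $f^{\nu/\lambda}$. The preimage of the chart of monic polynomials of degree $N-l$ is $\mathcal Y_\lambda(z)$.

Finally, if $X$ lies in a cell of type $\kappa\supsetneq\lambda$ for the second flag, then $g$ has a root in $z+\mathbb Z$. Otherwise $X$ lies in the intersection of two opposite cells, which is smooth and open in $\overline{\mathcal Y}$. $\square$

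**§5.** We can now describe $J_\nu$.

**Theorem 1:** *for any $\nu\supset\lambda,\mu$ and any $u\notin\mathbb Z$ the scheme $\mathcal Z$ is finite. There is an isomorphism of $\mathcal O$-modules $W_\nu\to\mathbb C[\mathcal Z]$, and it turns $J_\nu$ into multiplication by the function $r$ of (1). In particular*
$$\det(t-J_\nu)=\prod_{X\in\mathcal Z}\bigl(t-r(X)\bigr),$$
*where each point is counted with its multiplicity in $\mathcal Z$.*

*Proof.* Let $\Sigma_N$, $\Sigma_l$, $\Sigma_m$ be the rings of symmetric polynomials in all the $x_p$, in the first $l$ of them, and in the last $m$. Since $T_\varnothing(t)=\prod_p(t-x_p)$, the ring $\Sigma_N$ acts on $\mathcal P$ through the embedding $\Sigma_N\to\mathcal O$ given by the coefficients of $D_\varnothing(t)$. Let $e_1\in\mathbb CS_l$ and $e_2\in\mathbb CS_m$ be the symmetrizing idempotents. We need two observations.

(a) Let an irreducible variety $\mathcal Y$ map finitely onto $\mathbb C^k$ with degree $d$. Suppose a $\mathbb C[\mathcal Y]$-module is free of rank $sd$ over the coordinate ring of $\mathbb C^k$. Then it is maximal Cohen–Macaulay. By the Auslander–Buchsbaum formula it is free of rank $s$ at every smooth point of $\mathcal Y$.

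(b) Let $\delta_1\in\Sigma_l$ be the product of $(x_p-x_{p'})(x_p-x_{p'}-1)$ over all ordered pairs of distinct $p,p'\le l$. After $\delta_1$ is inverted, $H_l$ becomes the full algebra of $\Sigma_l$-linear operators on $H_le_1=\mathbb C[x_1,\dots,x_l]$. Indeed, by (4) with $\sigma=1$ its image contains the permutations of the variables. So the image is the full algebra by Galois descent, and both algebras have rank $l!^2$. Consequently $Q=H_le_1\otimes_{\Sigma_l}e_1Q$ for any $H_l$-module $Q$ on which $\delta_1$ is invertible. The same holds for $H_m$ with an element $\delta_2\in\Sigma_m$, and for $H_N$.

The module $\mathcal P$ is free of rank $N!\dim V_\nu$ over $\Sigma_N$. By (a) and Proposition 4 with $\lambda=\varnothing$, it is locally free of rank $N!$ over $\mathcal O$. At any point $X\in\mathcal Z$ we have
$$D_\varnothing(t)=\prod_p(t-z-c_p)\cdot\prod_q(t-w-d_q),\tag8$$
because the two factors are coprime and each divides the left hand side. Hence $\mathcal Z$ is finite. By Proposition 3, $W_\nu$ is a module over $\mathbb C[\mathcal Z]$. So it suffices to compare the two modules over the completed local ring $B$ of $\mathcal X$ at a point $X\in\mathcal Z$.

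By Hensel's lemma, (8) lifts uniquely to a factorization over $B$. It gives a homomorphism $\Sigma=\Sigma_l\otimes\Sigma_m\to B$. The local factors of the algebra $B\otimes_{\Sigma_N}\Sigma$ correspond to the factorizations of the polynomial (8) into monic factors of degrees $l$ and $m$. The local factor for the displayed coprime factorization is $B$ itself. Let $Q$ be the corresponding direct summand of $B\otimes_{\mathcal O}\mathcal P$. It is a free $B$-module with an action of $H_l\otimes H_m$, whose centre $\Sigma$ acts through $B$. On the other summands both $\Sigma_l$ and $\Sigma_m$ have different characters, so each of $\Phi$ and $\Psi$ kills them.

Extend the scalars to an algebraic closure of the fraction field of $B$. The roots of $D_\varnothing(t)$ there are algebraically independent over $\mathbb C$. By (b) for $H_N$, the module $\mathcal P$ becomes the irreducible module of dimension $N!$. Each ordering of the roots occurs in it once as a weight. Hence $Q$ has rank $l!\,m!$, and by (b) the free module $e_1e_2Q$ has rank one. Let $\psi$ be its generator.

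We claim that there is an isomorphism of $H_l\otimes H_m$-modules over $B$,
$$e_2Q\otimes_Be_1Q\longrightarrow Q.\tag9$$
After $\delta_1$ is inverted, (b) provides the isomorphism $h\psi\otimes\chi\mapsto h\chi$ with $h\in H_l$. After $\delta_2$ is inverted, it provides $\chi\otimes h'\psi\mapsto h'\chi$ with $h'\in H_m$. Both maps send $h\psi\otimes h'\psi$ to $hh'\psi$, so they agree over the fraction field. In bases over $B$, the matrices of this map and of its inverse have entries in $B[\delta_1^{-1}]\cap B[\delta_2^{-1}]$.

The regular ring $B$ is finite over the completion of $\Sigma$, and both have dimension $N$. Since $\delta_1$ and $\delta_2$ depend on disjoint sets of variables, they have no common factor in $B$. So the last intersection equals $B$, which proves (9). It follows that
$$B\otimes_{\mathcal O}W_\nu=\Phi\Psi Q\cong\Phi(e_2Q)\otimes_B\Psi(e_1Q).\tag{10}$$

Now $\Phi(e_2Q)$ is the completion at $X$ of $\Phi(e_2\mathcal P)$, which by Proposition 3 is a module over $\mathbb C[\mathcal Y_\lambda(z)]$. The ring $\Sigma_m$ acts on it through the coefficients of $g(t)$. For the filtration by degree, its graded module is $(\mathbb C[x_{l+1},\dots,x_N]\otimes E_\Lambda V_\nu)^{S_m}$. So it is free over $\Sigma_m$ of rank $\dim E_\Lambda V_\nu=f^{\nu/\lambda}$.

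By (8) and Proposition 4, $X$ is a smooth point of $\mathcal Y_\lambda(z)$. Then (a) gives $\Phi(e_2Q)\cong B\otimes_{\mathcal O}\mathbb C[\mathcal Y_\lambda(z)]$. Likewise $\Psi(e_1Q)\cong B\otimes_{\mathcal O}\mathbb C[\mathcal Y_\mu(w)]$. Thus (10) is isomorphic to $B\otimes_{\mathcal O}\mathbb C[\mathcal Z]$. The statement about $J_\nu$ follows from Proposition 3. $\square$

For real parameters there are no multiple points, however close $z$ and $w$ are.

**Proposition 5:** *if $z$ and $w$ are real, then $\mathcal Z$ consists of $\dim W_\nu$ distinct real points.*

*Proof.* The function $D_\kappa(t)$ acts on $W_\nu$ as $\operatorname{tr}_{U_\kappa}L_1L_2$, where
$$L_1=E_\Lambda\prod_{p}^{\longrightarrow}(t-z-c_p+\Omega_p),\qquad L_2=E_{\mathrm M}\prod_{q}^{\longrightarrow}(t-w-d_q+\Omega_{l+q}).$$
Up to sign, both operators have the form (3) with $\kappa$ as the second partition. So they are self-adjoint for real $t$. Their matrix entries relative to $U_\kappa$ act on different tensor factors, whence $\operatorname{tr}L_1L_2=\operatorname{tr}L_2L_1$ is self-adjoint too.

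The coordinates $f_{ik}$ on $\mathcal X$ are real linear combinations of the $D_\kappa(t)$ with real $t$. So they act on $W_\nu\cong\mathbb C[\mathcal Z]$ semisimply, with real eigenvalues. $\square$

**§6.** We now derive an obstruction to rationality of the spectrum. Give the numbers $1,\dots,l$ the colour $A$ and the numbers $l+1,\dots,N$ the colour $B$. Every cycle in $S_N$ then has a cyclic pattern of colours. Define:

- $C_3$, $C_3'$ and $C_6$, the sums of all cycles with the patterns $AAB$, $ABB$ and $AABBAB$ respectively;
- $C_4$, the sum of all $4$-cycles, each weighted by the number of its steps from $B$ to $A$.

The weight also equals the number of steps from $A$ to $B$. All four elements commute with $S_l\times S_m$, so they act on $W_\nu$. The elements $C_3$ and $C_4$ are self-adjoint.

Write $\equiv$ for equality of operators on $W_\nu$ up to a scalar summand. Class sums of $S_l$, $S_m$ and $S_N$ are scalars on $W_\nu$. Hence $\sum_p\omega_p\equiv0$ and $C_3'\equiv-C_3$. The pencil below extends to any rank the idea of [AK] to combine invariants of degrees three and four.

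**Proposition 6:** *the operator $J_\nu$ commutes with $uC_3-C_4$. If all eigenvalues of $J_\nu$ are rational in $u$, then $C_3$ and $C_4$ commute on $W_\nu$.*

*Proof.* The elements $\tilde x_k=x_k-\xi_k$ of $H_N$ satisfy $\sigma\tilde x_k\sigma^{-1}=\tilde x_{\sigma(k)}$. Let $G_k$ be the sum of all $3$-cycles moving $k$. Then $h=\sum_kG_k\tilde x_k$ commutes with $S_N$. In this paragraph let $p\le l<q$. By §1, in $W$ and in $W'$ we have
$$\tilde x_p\cdot E=zE,\qquad\tilde x_q\cdot E=\Bigl(w-\sum_p\sigma_{pq}\Bigr)E,$$
$$\tilde x_p\cdot E\tau=\Bigl(z-\sum_q\sigma_{pq}\Bigr)E\tau,\qquad\tilde x_q\cdot E\tau=wE\tau.$$
The product $G_q\sigma_{pq}$ is the sum of the $4$-cycles sending $q$ to $p$, plus $\sum_{k\ne p,q}(\sigma_{pk}+\sigma_{qk})$. Therefore
$$\sum_{p,q}G_q\sigma_{pq}=\sum_{p,q}G_p\sigma_{pq}\equiv C_4 .$$
So $h\cdot E=GE$ and $h\cdot E\tau=GE\tau$ with one and the same element
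$$G=z\sum_pG_p+w\sum_qG_q-\sum_{p,q}G_q\sigma_{pq}\ \equiv\ uC_3-C_4 .$$
The intertwining operator commutes with $h$, so $ER$ commutes with $G$.

If $l=1$ then $C_3=0$, so let $l\ge2$. Put $b_p=\omega_p-c_p$. On $W_\nu$ the coefficient of $u^{l-1}$ in (3) is a scalar. The coefficient of $u^{l-2}$ is self-adjoint, so it equals
$$\tfrac12E\Bigl(\bigl(\textstyle\sum_pb_p\bigr)^2-\sum_pb_p^2\Bigr)E .$$
We have $\sum_p\omega_p^2=lm+C_3'$ and $\sum_p(\xi_p\omega_p+\omega_p\xi_p)=C_3$. Hence this coefficient is $\equiv\frac12(C_3-C_3')\equiv C_3$. Thus for suitable rational functions $\alpha,\beta$ the operator $F(u)=\alpha(u)J_\nu+\beta(u)$ tends to $C_3$ as $u\to\infty$.

The rest adapts the theorem of Motzkin and Taussky [MT] on Hermitian pencils. Suppose that the eigenvalues of $J_\nu$ are rational. Let $P_a$ be the spectral projector of $C_3$ for an eigenvalue $a$. Let $P_a(u)$ be the spectral projector of $F(u)$ for the group of eigenvalues tending to $a$. It is a polynomial in $F(u)$ over $\mathbb C(u)$, and it tends to $P_a$. It commutes with $C_3-u^{-1}C_4$. So for large $u$ it is also the spectral projector of this operator for the eigenvalues close to $a$.

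The trace of $P_a(u)(uC_3-C_4)$ is therefore a sum of eigenvalues of $uC_3-C_4$. It is integral over $\mathbb C[u]$ and rational, hence a polynomial. By second order perturbation theory it equals
$$u\,a\operatorname{tr}P_a-\operatorname{tr}P_aC_4+u^{-1}\sum_{b\ne a}\frac{\|P_aC_4P_b\|^2}{a-b}+O(u^{-2}),$$
with the Hilbert–Schmidt norm. So the coefficient of $u^{-1}$ vanishes. Multiplying it by $a$ and summing over $a$, we get $\sum_{a<b}\|P_aC_4P_b\|^2=0$. $\square$

**Proposition 7:** *we have $[C_3,C_4]=C_6^*-C_6$. If each of the sequences $\lambda_1,\dots,\lambda_n$ and $\mu_1,\dots,\mu_n$ takes at least three values, then this element is non-zero on $U_\lambda\otimes U_\mu=E(\mathbb C^n)^{\otimes N}$.*

*Proof.* The commutator involves only $6$-cycles and permutations moving at most five numbers. It is invariant under conjugation by $S_l\times S_m$ and changes sign under $*$. Every cyclic pattern of length at most six equals its own reverse, except $AABBAB$ and its reverse $AABABB$. So the commutator is a multiple of $C_6^*-C_6$.

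A $6$-cycle factors into a $3$-cycle and a $4$-cycle only as
$$(k_1\dots k_6)=(k_1k_2k_3)(k_3k_4k_5k_6)=(k_1k_4k_5k_6)(k_1k_2k_3),$$
with six choices of $k_1$. The two contributions cancel when $k_1$ and $k_3$ have the same colour. For our pattern, with two $A$'s among $k_1,k_2,k_3$, this leaves $AAB\,BAB$ and $BAA\,BBA$. They contribute $1-2$ and $1-1$. The formula follows.

Put $A^{ab}_{a'b'}=\sum e^{(p)}_{as}e^{(p')}_{sb}e^{(p'')}_{a'b'}$, summing over $s$ and over distinct $p,p',p''\le l$. Define $B^{ab}_{a'b'}$ likewise on the last $m$ factors. Then
$$C_6-C_6^*=\sum_{a,b,a',b'}A^{ab}_{a'b'}\otimes\bigl(B^{ba'}_{b'a}-B^{b'a}_{ba'}\bigr).$$
Take distinct $i,j,k$. The part of this operator which adds $\varepsilon_j+\varepsilon_k-2\varepsilon_i$ to weights in $U_\lambda$ is $-\Theta_\lambda\otimes\Theta_\mu^*$, where
$$\Theta_\lambda=A^{ji}_{ki}-A^{ki}_{ji},\qquad\Theta_\mu=B^{ji}_{ki}-B^{ki}_{ji}.$$
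It suffices to show that $\Theta_\lambda\neq0$ on $U_\lambda$. Different triples $i,j,k$ give conjugate operators, so we may assume $\lambda_i>\lambda_j>\lambda_k$.

Let $A_{ab}$ be the action of $e_{ab}$ on $U_\lambda$, and put $Q_{ab}=\sum_sA_{as}A_{sb}-nA_{ab}$. Then $A_{ki}Q_{ji}=A^{ji}_{ki}+A_{ji}A_{ki}$, so that
$$\Theta_\lambda=A_{ki}Q_{ji}-A_{ji}Q_{ki}.$$
We have $[A_{ab},Q_{a'b'}]=\delta_{ba'}Q_{ab'}-\delta_{ab'}Q_{a'b}$. On the highest vector $v$ the operator $Q_{aa}$ has the eigenvalue $\rho_a=\lambda_a^2-a\lambda_a-\sum_{s>a}\lambda_s$. Commuting the raising operators to the right, we find
$$A_{ik}A_{ij}A_{ki}Q_{ji}\,v=(\lambda_i-\lambda_k-1)(\rho_i-\rho_j)\,v,$$
$$A_{ik}A_{ij}A_{ji}Q_{ki}\,v=\bigl((\lambda_i-\lambda_j-1)(\rho_i-\rho_k)+\rho_j-\rho_k\bigr)v.$$
Hence
$$A_{ik}A_{ij}\Theta_\lambda v=(\lambda_i-\lambda_j)(\lambda_j-\lambda_k)\Bigl(\frac{\rho_i-\rho_j}{\lambda_i-\lambda_j}-\frac{\rho_j-\rho_k}{\lambda_j-\lambda_k}\Bigr)v.$$
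Now $\rho_s-\rho_{s+1}=(\lambda_s-\lambda_{s+1})(\lambda_s+\lambda_{s+1}-s)$. So the two fractions are weighted means of the strictly decreasing numbers $\lambda_s+\lambda_{s+1}-s$, over $i\le s<j$ and over $j\le s<k$. Their difference is positive. $\square$

**§7.** We are ready to decide when the spectrum is rational.

**Theorem 2:** *let $\lambda$ and $\mu$ have at most $n$ rows. The following are equivalent:*

*(i) for every $\nu$ with at most $n$ rows, all eigenvalues of $J_\nu$ are rational in $u$;*

*(ii) for every such $\nu$ the operator $J_\nu$ is a scalar;*

*(iii) one of the sequences $\lambda_1,\dots,\lambda_n$ and $\mu_1,\dots,\mu_n$ takes at most two values.*

*Proof.* Clearly (ii) implies (i). Since $U_\lambda\otimes U_\mu=\bigoplus_\nu W_\nu\otimes U_\nu$, Propositions 6 and 7 show that (i) implies (iii).

Assume (iii). Exchanging the two evaluation modules inverts $J$ up to a scalar, so we may suppose that (iii) holds for $\lambda$. We compute in $(\mathbb C^n)^{\otimes N}$. For $k>l$ put $\omega_k'=\sigma_{1k}+\dots+\sigma_{lk}$. On the image of $E_\Lambda$ this operator is semisimple. Its eigenvalues are the contents of the boxes which can be added to $\lambda$ within $n$ rows, so they lie in a two-element set $\{\alpha,\beta\}$. Hence
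$$E_\Lambda(t+\alpha+\beta-\omega_k')(t+\omega'_k)=(t+\alpha)(t+\beta)E_\Lambda.$$
Inverting the factors in (2) we obtain
$$E_\Lambda\prod_p^{\longrightarrow}\Bigl(1-\frac{\sigma_{pk}}{t+c_p}\Bigr)=\gamma(t)\,E_\Lambda(t+\alpha+\beta-\omega'_k),\qquad\gamma(t)=\frac{t\prod_p\bigl(1-(t+c_p)^{-2}\bigr)}{(t+\alpha)(t+\beta)}.$$
The two product signs in the definition of $R$ may be interchanged. Therefore
$$ER=\prod_q\gamma(u-d_q)\cdot E\prod_{q}^{\longleftarrow}(u+\alpha+\beta-d_q-\omega'_{l+q}).$$
Going from left to right, we may replace each $d_q+\omega'_{l+q}$ by $\xi_{l+q}$. This is because $E(\xi_{l+q}-\omega'_{l+q})=d_qE$, and the factors already replaced commute with $S_{l+q}$. On the Young basis of $E_\Lambda V_\nu$ the eigenvalues of $\xi_{l+1},\dots,\xi_N$ are the contents of $\nu/\lambda$ in some order. So
$$J_\nu=\prod_q\gamma(u-d_q)\prod_{(i,j)\in\nu/\lambda}(u+\alpha+\beta+i-j).\qquad\square$$

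To obtain the Corollary take $n=N$. Then (iii) says that $\lambda$ or $\mu$ is a rectangle. For the rectangle with $a$ rows and $b$ columns we have $\{\alpha,\beta\}=\{b,-a\}$, and $\gamma(t)$ telescopes to $1/(t+b-a)$.

The same obstruction applies to individual components. Fix $n\ge3$. Let $\mathcal S\subset\mathbb Z^{3n}$ be the set of triples $(\lambda,\mu,\nu)$ of partitions with at most $n$ rows such that $W_\nu\ne0$. Let $\mathcal S_0\subset\mathcal S$ consist of the triples for which all eigenvalues of $J_\nu$ are rational.

**Proposition 8:** *the set $\mathcal S_0$ is not Zariski dense in $\mathcal S$. For $n=3$ it consists exactly of the triples with $\dim W_\nu=1$.*

*Proof.* The sum of all cycles with a given pattern acts as an invariant element of $U(\mathfrak{gl}_n)^{\otimes2}$, independent of $l$ and $m$. Its symbol is the trace of the pattern in two matrices $A,B$, divided by the number of rotations preserving the pattern.

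Take the algebra $\mathcal R$ of highest vectors in the tensor square of $\bigoplus_\kappa U_\kappa$, with the Cartan product. It is a finitely generated domain graded by the semigroup $\mathcal S$, with components $W_\nu$. The element $\Xi=C_6^*-C_6$ acts on $\mathcal R$ as a differential operator of order at most six, preserving the grading. It is non-zero by Proposition 7.

Let $\mathbb K$ be the field of homogeneous fractions of degree zero. Choose non-zero homogeneous fractions $g^\gamma$ of degree $\gamma$, depending multiplicatively on $\gamma\in\mathbb Z\mathcal S$. Then $\Xi_\gamma=g^{-\gamma}\,\Xi\,g^\gamma$ is a differential operator on $\mathbb K$ of order at most six. It depends polynomially on $\gamma$ and is not identically zero.

Choose a transcendence basis $s_1/s_0,\dots,s_d/s_0$ of $\mathbb K$, with all $s_i\in\mathcal R$ of one degree $\alpha$. If $\gamma\in6\alpha+\mathcal S$, then $\mathcal R_\gamma$ contains the products of one non-zero element with all polynomials of degree at most six in this basis. If moreover $\gamma\in\mathcal S_0$, then $\Xi$ kills these products by Proposition 6, and so $\Xi_\gamma=0$. As $\mathcal S$ is finitely generated, the complement of $6\alpha+\mathcal S$ in $\mathcal S$ lies in finitely many affine hyperplanes of the span of $\mathcal S$. This proves the first claim.

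For $n=3$ we argue as in [CPV]. By [T], the invariants of two $3\times3$ matrices are generated by the traces of words of length at most three, together with $\operatorname{tr}A^2B^2$ and $\operatorname{tr}A^2B^2AB$. Work modulo products of traces. By the Cayley–Hamilton theorem, the trace of any non-empty word times $A^3$, $B^3$ or $A^2B+ABA+BA^2$ vanishes. So the symbols of $C_4$ and $\Xi$ reduce to $-\operatorname{tr}A^2B^2$ and $-2\operatorname{tr}A^2B^2AB$.

The invariants of $U(\mathfrak{gl}_3)^{\otimes2}$ map onto $\operatorname{End}W_\nu$. Hence this algebra is generated by $C_3$ and $C_4$. By Proposition 6 it is commutative for a triple in $\mathcal S_0$, so $\dim W_\nu=1$. The converse is evident. $\square$

**§8.** Finally we work out Theorem 1 in a family with unbounded multiplicities. Let $n\ge3$ and
$$\lambda=(2,1^{n-2}),\qquad\mu_1>\dots>\mu_n\ge0,\qquad\nu=(\mu_1+1,\dots,\mu_n+1).$$
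The diagram $\nu/\mu$ consists of $n$ disconnected boxes, so $\dim W_\nu=\dim V_\lambda=n-1$. Put $k_i=\mu_i+n-i$ and $P(y)=\prod_i(y-k_i)$.

**Theorem 3:** *the eigenvalues of $J_\nu$ are*
$$\frac{P(u+1)}{\prod_p(u+c_p)}\cdot\frac{\eta-u-1-n}{\eta-u-1},$$
*where $\eta$ runs through the $n-1$ roots of the equation*
$$(\eta-u-1)\,P(\eta-1)=(\eta-u-1-n)\,P(\eta).\tag{11}$$
*For all $\mu$ outside a proper algebraic subset of $\mathbb C^n$, the characteristic polynomial of $J_\nu$ has Galois group $S_{n-1}$ over $\mathbb C(u)$. If moreover $n\ge6$, no eigenvalue of $J_\nu$ can be expressed by radicals.*

*Proof.* It suffices to prove the formula for generic real $z,w$. Take the polynomials $\phi_k$ of §4 with $w$ in place of $z$. By a dimension count, any $X\in\mathcal Y_\mu(w)$ meets the span of $\phi_{k_i}$ and $\phi_{k_i+1}$ non-trivially. So it has a basis $f_i=\phi_{k_i+1}+s_i\phi_{k_i}$. The matrix defining $D_\mu(w)$ is then triangular, with diagonal entries $s_i\,k_i!$. Since $\Delta_\nu=\Delta_\mu$ and $h_\mu=\prod_ik_i!/\Delta_\mu$, we get
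$$D_\mu(w)=h_\mu\,s_1\cdots s_n .$$

Write $s_i=(k_i-u-1)(1-\epsilon_i)$. Up to the common non-zero factor $\phi_{k_i}(z-n)$, the values of $f_i$ at $z-n+1$ and $z-n$ are $(u+1)\epsilon_i$ and $(u+1-k_i)\epsilon_i-1$. For $X\in\mathcal Z$ these two evaluations are linearly dependent on $X$. So either all $\epsilon_i=0$, or $\epsilon_i=1/(\eta-k_i)$ for some $\eta\in\mathbb C$.

In the first case $f_i=(y-z+n-1)\phi_{k_i}$. Then $D_{(1^{n-1})}(z)$ is a polynomial in $u$ whose leading coefficient is a non-zero multiple of $s_\mu(1,\dots,1)$. It must vanish on $\mathcal Z$, so this case does not occur for generic $u$.

In the second case compare the coefficients of $t^{N-1}$ in (8), using (7). This gives
$$\sum_is_i\prod_{j\ne i}\frac{k_i-k_j-1}{k_i-k_j}=\sum_ik_i-nu-\binom{n+1}2.$$
Summing the residues of the function
$$(y-u-1)\,\frac{y-\eta+1}{y-\eta}\,\frac{P(y-1)}{P(y)}$$
shows that the left hand side equals
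$$(\eta-u-1)\Bigl(\frac{P(\eta-1)}{P(\eta)}-1\Bigr)+\sum_ik_i-nu-\binom n2.$$
Thus $\eta$ satisfies (11), which has degree $n-1$ for generic $u$. The number $\eta$ determines $X$, so by Proposition 5 every root occurs exactly once. Finally,
$$s_1\cdots s_n=(-1)^nP(u+1)\,P(\eta-1)/P(\eta).$$
Together with (1) and (11) this gives the eigenvalues.

Each eigenvalue is a non-constant fractional linear function of $\eta$ over $\mathbb C(u)$. So the Galois group is the monodromy group of the map
$$\eta\ \mapsto\ u=\eta-1-\frac{nP(\eta)}{P(\eta)-P(\eta-1)}.$$
Let $P$ now range over all complex monic polynomials of degree $n$ with $P(y)$ and $P(y-1)$ coprime. The map has degree $n-1$, and its poles are the zeros of the denominator. On a non-empty Zariski open set of polynomials $P$ the monodromy group is constant up to conjugacy. This generic group contains a conjugate of the group of every $P$ in the family, since a loop avoiding the critical values still avoids them when $P$ is slightly perturbed.

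The denominator can be any polynomial with leading term $n\eta^{n-1}$, and coprimality can be achieved by adding a constant to $P$. Loops around $u=\infty$ therefore show that the generic group contains permutations of all cycle types. A subgroup meeting every conjugacy class of a finite group is the whole group. $\square$

The partitions $\mu$ with distinct parts are Zariski dense in $\mathbb C^n$, so each group $S_{n-1}$ does occur. In the smallest case $\lambda=\mu=(2,1)$ and $\nu=(3,2,1)$, the equation (11) is $u\eta^2-(5u+2)\eta+5(u+1)=0$. The two eigenvalues are
$$\frac{2u^3-11u\pm3\sqrt{5u^2+4}}{2u(u^2-1)}.$$

We end with two limitations. Theorem 1 determines the characteristic polynomial of (3) at integer $u$ by continuity, but we make no claim about the scheme $\mathcal Z$ there. Also, for $n\ge4$ we have not found all the individual triples in $\mathcal S_0$. In every case decided above, the spectrum of $J_\nu$ is rational only when $J_\nu$ is a scalar. We do not know whether this holds in general.

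## References

[AKLTZ] A. Alexandrov, V. Kazakov, S. Leurent, Z. Tsuboi and A. Zabrodin, *Classical tau-function for quantum spin chains*, J. High Energy Phys. (2013), no. 9, 064.

[AK] S. Alishauskas and P. Kulish, *Spectral resolution of $SU(3)$-invariant solutions of the Yang–Baxter equation*, J. Soviet Math. **35** (1986), 2563–2574.

[BR] V. Bazhanov and N. Reshetikhin, *Restricted solid-on-solid models connected with simply laced algebras and conformal field theory*, J. Phys. A **23** (1990), 1477–1492.

[B] M. Brion, *Lectures on the geometry of flag varieties*, in: Topics in Cohomological Studies of Algebraic Varieties, Birkhäuser, Basel, 2005, 33–85.

[C] I. Cherednik, *An analogue of the character formula for Hecke algebras*, Funct. Anal. Appl. **21** (1987), 172–174.

[CPV] N. Crampé, L. Poulain d'Andecy and L. Vinet, *A Calabi–Yau algebra with $E_6$ symmetry and the Clebsch–Gordan series of $sl(3)$*, J. Lie Theory **31** (2021), 1085–1112.

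[D] V. Drinfeld, *Degenerate affine Hecke algebras and Yangians*, Funct. Anal. Appl. **20** (1986), 56–58.

[F] W. Fulton, *Young Tableaux*, Cambridge University Press, Cambridge, 1997.

[KP] S. Karp and K. Purbhoo, *Universal Plücker coordinates for the Wronski problem and positivity in real Schubert calculus*, arXiv:2309.04645.

[KV] V. Kazakov and P. Vieira, *From characters to quantum (super)spin chains via fusion*, J. High Energy Phys. (2008), no. 10, 050.

[MT] T. Motzkin and O. Taussky, *Pairs of matrices with property L*, Trans. Amer. Math. Soc. **73** (1952), 108–114.

[MTV1] E. Mukhin, V. Tarasov and A. Varchenko, *Schubert calculus and representations of the general linear group*, J. Amer. Math. Soc. **22** (2009), 909–940.

[MTV2] E. Mukhin, V. Tarasov and A. Varchenko, *Spaces of quasi-exponentials and representations of the Yangian $Y(\mathfrak{gl}_N)$*, Transform. Groups **19** (2014), 861–885.

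[MV] E. Mukhin and A. Varchenko, *Solutions to the XXX type Bethe ansatz equations and flag varieties*, Cent. Eur. J. Math. **1** (2003), 238–271.

[N1] M. Nazarov, *Yangians and Capelli identities*, Amer. Math. Soc. Transl. **181** (1998), 139–163.

[N2] M. Nazarov, *Mixed hook-length formula for degenerate affine Hecke algebras*, arXiv:math/9906148.

[N3] M. Nazarov, *A mixed hook-length formula for affine Hecke algebras*, European J. Combin. **25** (2004), 1345–1376.

[O] A. Okounkov, *Young basis, Wick formula, and higher Capelli identities*, Intern. Math. Res. Notices (1996), 817–839.

[TV] V. Tarasov and A. Varchenko, *Jackson integral representations for solutions to the quantized Knizhnik–Zamolodchikov equation*, St. Petersburg Math. J. **6** (1995), 275–313.

[T] Y. Teranishi, *The ring of invariants of matrices*, Nagoya Math. J. **104** (1986), 149–161.
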